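\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\half}{\tfrac{1}{2}}

\title[Large values of both signs of Hardy's function]{A Short Proof That Hardy's $Z$-Function Takes Large Values of Both Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z(t)$ be Hardy's function. We give a short proof, using only textbook facts, of Mahatab's theorem that for every $\epsilon>0$, for each sign and for all large $T$,
\[\max_{T^{3/4}\leq t\leq T}\pm Z(t)\geq\exp\left(\left(\frac12-\epsilon\right)\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\right).\]
The resonator is the top eigenvector of a non-negative matrix, and no upper bound for its mean square is needed. A small change in the proof raises the constant $1/2$ to $1/\sqrt2$.
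\end{abstract}

\maketitle

\section{Introduction}
Write the functional equation of the Riemann zeta function as $\zeta(s)=\chi(s)\zeta(1-s)$. Hardy's function
\[Z(t):=\zeta\left(\half+it\right)\chi^{-1/2}\left(\half+it\right)\]
is real for real $t$ and has the same modulus as $\zeta(\half+it)$. Put $Z^{\pm}(t):=\max(0,\pm Z(t))$, let $\log_k$ be the $k$-fold iterated logarithm, and set
\[V:=\sqrt{\frac{\log T\log_3T}{\log_2T}}.\]

With the resonance method, Soundararajan \cite{So} obtained
\[\max_{T\leq t\leq 2T}|Z(t)|\geq\exp\left((1+o(1))\sqrt{\log T/\log_2T}\right).\]
Building on the long resonators of Aistleitner \cite{A}, Bondarenko and Seip \cite{BS} proved a bound which, on the interval considered here, reads
\[\max_{T^{3/4}\leq t\leq T}|Z(t)|\geq e^{(1/2+o(1))V}.\]
De la Bret\`eche and Tenenbaum \cite{BT} raised the constant for this interval to $1/\sqrt2$. These results do not determine the sign of the large values. Mahatab \cite{M} showed that both signs reach the Bondarenko--Seip bound. (For analogues on $[T,2T]$ in the Selberg class, without the factor $\log_3T$, see \cite{HMV}.)

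\begin{thm}[Mahatab]\label{thm:1}
Let $\epsilon>0$. For all sufficiently large $T$,
\[\text{\upshape(A)}\ \max_{T^{3/4}\leq t\leq T}Z^+(t)\geq e^{(1/2-\epsilon)V},\qquad
\text{\upshape(B)}\ \max_{T^{3/4}\leq t\leq T}Z^-(t)\geq e^{(1/2-\epsilon)V}.\]
\end{thm}

The purpose of this note is to give a simpler proof. As in \cite{M}, we integrate the identity $2Z^\pm=|Z|\pm Z$ against a non-negative weight for which the mean of $|Z|$ is large and the mean of $Z$ is small. The second property is the easy one, and our proof of it (Proposition~\ref{prop:2}) is Mahatab's. For the first, \cite{M} quotes the main estimates of \cite{BS}, and so depends on nearly all of that paper. We keep the multiplicative function of \cite{BS} and its Euler product, on a slightly different range of primes, but we quote none of those estimates. The two laborious parts of their proof are replaced as follows.

\emph{The support.} In \cite{BS} the primes are divided into blocks and the number of prime factors from each block is restricted. The resulting set is counted with binomial coefficients, and two arguments of Rankin type bound the discarded terms. We simply keep the integers of largest weight. The count is then immediate, and one application of Markov's inequality controls all the discarded terms. This is the idea behind Shannon's typical sets \cite{Sh}.

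\emph{The coefficients.} In \cite{BS}, and also in recent work such as \cite{YZ}, nearby frequencies are merged so that the mean square of the resonator can be bounded. One must then show that the resonance survives the merging. We take the coefficients to be an eigenvector. The two resonance integrals can then be compared term by term, however the frequencies are spaced.

Maximizing a quadratic form is a standard part of the resonance method \cite{So,H}; what we exploit is the eigenvalue equation itself. A termwise comparison without merging was used on the line $\Re s=1$ by Aistleitner, Mahatab and Munsch \cite{AMM}. Their argument needs completely multiplicative coefficients, and they remark that for this reason it does not seem to give the result of \cite{BS}. Here the eigenvalue equation takes the place of complete multiplicativity.

The proof works equally well with rational numbers in place of integers. Each sign then reaches the bound known for $|Z|$ from \cite{BT}.

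\begin{thm}\label{thm:2}
Theorem~\ref{thm:1} holds with $1/\sqrt2$ in place of $1/2$.
\end{thm}

We use Mertens' estimate $\sum_{p\leq x}1/p=\log_2x+\mathrm{const}+O(1/\log x)$, the classical formulas \cite[Theorems 4.11 and 7.3]{T}
\begin{gather}
\zeta\left(\half+it\right)=\sum_{k\leq T}k^{-1/2-it}+O\left(\frac{\sqrt T}{1+t}\right)\qquad(0\leq t\leq T),\label{eq:approx}\\
\int_0^U Z(t)^2\,dt\ll U\log U\qquad(U\geq2),\label{eq:ms}
\end{gather}
and the two textbook facts stated at the start of Section~\ref{sec:hardy}. Nothing else is quoted.

Section~\ref{sec:res} constructs the resonator and Section~\ref{sec:hardy} integrates $Z$ against it. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:1}. The changes needed for Theorem~\ref{thm:2} are in Section~\ref{sec:proof2}.

\section{Construction of the Resonator}\label{sec:res}
Fix $0<c<1/2$. Asymptotic notation refers to $T\to\infty$ and may depend on $c$. Let $y:=\log T\log_2T$, and let $p$ run over the primes in $(y\log y,\,y^2]$. Let $f$ be the multiplicative function, supported on the square-free products of these primes, with
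\[f(p):=c\sqrt{\frac{y}{\log_2y}}\;\frac{1}{\sqrt p\,\log(p/y)}.\]
Define
\begin{equation}\label{eq:M}
\LL:=\sum_m f(m)^2,\qquad \M:=\left\{m:\ f(m)^2\geq\LL\,T^{-1/4}\right\}.
\end{equation}
Summing the defining inequality over $\M$ gives $|\M|\leq T^{1/4}$.

\begin{lem}\label{lem:primes}
We have $\max_pf(p)=o(1)$, $\log\LL=o(\log T)$, and
\begin{gather*}
\sum_p\frac{f(p)}{\sqrt p}\sim cV,\qquad
\sum_pf(p)^2\log\frac1{f(p)^2}\sim c^2\log T,\\
\sum_p\frac{f(p)}{\sqrt p}\log\frac p{f(p)^2}=o(\log T).
\end{gather*}
\end{lem}
\begin{proof}
Put $u=\log(p/y)$. Since $u>\log_2y$, we have, uniformly in $p$,
\[\log f(p)^{-2}=u+2\log u+\log_3y-2\log c\sim u.\]
In particular $\max_pf(p)=o(1)$. By Mertens' estimate and partial summation,
\[\sum_p\frac1{p\log(p/y)}=\int_{\log_2y}^{\log y}\frac{du}{u(u+\log y)}+O\left(\frac1{\log y}\right)\sim\frac{\log_2y}{\log y}.\]
So the first sum in the lemma is $\sim c\sqrt{y\log_2y}/\log y\sim cV$, and the second is $\sim c^2y/\log y\sim c^2\log T$. The third is $O(V\log y)=o(\log T)$. Finally $\log\LL\leq\sum_pf(p)^2$, which is of smaller order than the second sum.
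\end{proof}

\begin{lem}\label{lem:markov}
We have
\[\sum_{k\leq T}\ \sum_{m:\ m,\,km\in\M}\frac{f(m)f(km)}{\sqrt k}\geq\LL\,e^{(c+o(1))V}.\]
\end{lem}
\begin{proof}
Since $\LL=\prod_p(1+f(p)^2)$, Lemma~\ref{lem:primes} shows that the unrestricted sum is
\[W:=\sum_{k,m}\frac{f(m)f(km)}{\sqrt k}=\prod_p\left(1+f(p)^2+\frac{f(p)}{\sqrt p}\right)=\LL\,e^{(c+o(1))V}.\]
Choose a pair $(k,m)$ at random, with probability proportional to its term in $W$. The three terms of the Euler factor correspond to $p\nmid km$, $p\mid m$ and $p\mid k$. Hence $\mathbb P(p\mid m)\leq f(p)^2$ and $\mathbb P(p\mid k)\leq f(p)/\sqrt p$. By Lemma~\ref{lem:primes}, the random variable
\[X:=\log\frac{k\,\LL}{f(k)^2f(m)^2}=\log\LL+\sum_{p\mid m}\log\frac1{f(p)^2}+\sum_{p\mid k}\log\frac p{f(p)^2}\]
is non-negative and has mean at most $(c^2+o(1))\log T$. Markov's inequality gives
\[\mathbb P\left(X\leq\tfrac14\log T\right)\geq1-4c^2-o(1)\gg1.\]
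On this event $k\leq T^{1/4}$ and $f(k)^2f(m)^2\geq\LL T^{-1/4}$. As $f(m)$ and $f(km)$ are both at least $f(k)f(m)$, it follows that $m,km\in\M$. The restricted sum is therefore $\gg W$.
\end{proof}

We now choose the coefficients. Write
\[D(t):=2\,\Re\sum_{k\leq T}k^{-1/2-it}=\sum_{q\in\mathbb Q_{>0}}a(q)q^{-it}.\]
Thus $a(1)=2$, $a(k)=a(1/k)=k^{-1/2}$ for integers $2\leq k\leq T$, and $a(q)=0$ otherwise. Let $\lambda$ be the largest eigenvalue of the symmetric matrix $(a(m/n))_{m,n\in\M}$, that is, the maximum of its quadratic form on real unit vectors. Testing the form on $f|_\M$, whose squared norm is at most $\LL$, we get from Lemma~\ref{lem:markov}
\begin{equation}\label{eq:lambda}
\lambda\geq e^{(c+o(1))V}.
\end{equation}
Replacing the entries of a vector by their absolute values cannot decrease the form. So there is a non-negative maximizer $r$, and it is an eigenvector:
\begin{equation}\label{eq:eigen}
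r\geq0,\qquad\sum_{m\in\M}r(m)^2=1,\qquad\sum_{n\in\M}a(m/n)r(n)=\lambda r(m)\quad(m\in\M).
\end{equation}
The resonator, the weight and its total mass are
\[R(t):=\sum_{m\in\M}r(m)m^{-it},\qquad K(t):=|R(t)|^2\left(1-\frac tT\right),\qquad I:=\int_0^TK(t)\,dt.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sup}
0\leq K(t)\leq\Big(\sum_{m\in\M}r(m)\Big)^2\leq|\M|\leq T^{1/4}\qquad(0\leq t\leq T).
\end{equation}
As in \cite{A}, we use that the cutoff has a non-negative Fourier transform:
\begin{equation}\label{eq:fejer}
\Re\int_0^Te^{i\xi t}\left(1-\frac tT\right)dt=\frac{1-\cos\xi T}{\xi^2T}\geq0\qquad(\xi\in\mathbb R),
\end{equation}
the value at $\xi=0$ being $T/2$. Expanding $|R|^2$ and keeping only the diagonal terms, we find that $I\geq T/2$.

\begin{prop}\label{prop:1}
We have
\[\int_{T^{3/4}}^T|Z(t)|K(t)\,dt\geq\frac{\lambda I}2-O\left(T\sqrt{\log T}\right).\]
\end{prop}
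\begin{proof}
The coefficient of $q^{-it}$ in $D(t)R(t)$ is $\sum_{n\in\M}a(q/n)r(n)$. This is non-negative for every $q$, and by \eqref{eq:eigen} it equals $\lambda r(q)$ for $q\in\M$. So $(D-\lambda)R$ has non-negative coefficients. Multiplying by $\overline R$, we see that the real function $(D-\lambda)|R|^2$ is a finite sum of exponentials $e^{i\xi t}$ with non-negative coefficients. By \eqref{eq:fejer},
\[\int_0^TD(t)K(t)\,dt\geq\lambda I.\]
Since $|Z(t)|\geq\Re\,\zeta(\half+it)$, we deduce from \eqref{eq:approx} and \eqref{eq:sup} that
\[\int_0^T|Z(t)|K(t)\,dt\geq\frac{\lambda I}2-O\left(T^{3/4}\log T\right).\]
By \eqref{eq:sup}, \eqref{eq:ms} and the Cauchy--Schwarz inequality, the range $t\leq T^{3/4}$ contributes $O(T^{1/4}\cdot T^{3/4}\sqrt{\log T})$ to this integral.
\end{proof}

\section{The Resonator and Hardy's Function}\label{sec:hardy}
We need the Riemann--Siegel formula in its weak form \cite[(2.3)]{I}: for $t\geq2\pi$,
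\begin{gather*}
Z(t)=2\sum_{n\leq\sqrt{t/2\pi}}\frac{\cos F_n(t)}{\sqrt n}+O\left(t^{-1/4}\right),\\
F_n(t):=\frac t2\log\frac t{2\pi n^2}-\frac t2-\frac\pi8.
\end{gather*}
We also need the second derivative test \cite[Lemma 4.4]{T}: if $F$ is real and twice differentiable on a compact interval $J$, and $|F''|\geq\delta>0$ there, then $\left|\int_Je^{iF(t)}dt\right|\leq8/\sqrt\delta$.

\begin{prop}\label{prop:2}
We have
\[\int_{T^{3/4}}^TZ(t)K(t)\,dt\ll T.\]
\end{prop}
\begin{proof}
Let $\xi\in\mathbb R$ and $T^{3/4}\leq x\leq T$. Then
\[\int_{T^{3/4}}^xZ(t)e^{i\xi t}dt=\sum_\pm\sum_{n\leq\sqrt{x/2\pi}}\frac1{\sqrt n}\int_{\max(T^{3/4},\,2\pi n^2)}^xe^{i(\xi t\pm F_n(t))}dt+O\left(T^{3/4}\right).\]
Since $F_n''(t)=1/(2t)\geq1/(2T)$, each integral on the right is $O(\sqrt T)$. The whole expression is thus $O(T^{3/4})$, uniformly in $\xi$ and $x$. Expanding $|R|^2$ and using \eqref{eq:sup}, we obtain
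\[G(x):=\int_{T^{3/4}}^xZ(t)|R(t)|^2dt\ll T^{3/4}\Big(\sum_{m\in\M}r(m)\Big)^2\leq T.\]
By partial integration, the integral in the proposition equals $T^{-1}\int_{T^{3/4}}^TG(x)\,dx$, which is $O(T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}
Fix a sign. Since $2Z^\pm=|Z|\pm Z$ and $K\geq0$, Propositions~\ref{prop:1} and~\ref{prop:2} give
\[2I\max_{T^{3/4}\leq t\leq T}Z^\pm(t)\geq\int_{T^{3/4}}^T\big(|Z(t)|\pm Z(t)\big)K(t)\,dt\geq\frac{\lambda I}2-O\left(T\sqrt{\log T}\right).\]
Dividing by $2I\geq T$, we get
\begin{equation}\label{eq:final}
\max_{T^{3/4}\leq t\leq T}Z^\pm(t)\geq\frac\lambda4-O\left(\sqrt{\log T}\right).
\end{equation}
By \eqref{eq:lambda} the right side is at least $e^{(c+o(1))V}$. Choosing $c\in(0,1/2)$ with $c>1/2-\epsilon$ proves (A) and (B).\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
We borrow from \cite{BT} the idea of letting each prime appear in a numerator or in a denominator. Take $0<c<1/\sqrt8$, and extend $f$ to the positive rationals by $f(n_1/n_2):=f(n_1n_2)$ for coprime $n_1,n_2$. Let $m$ range over the positive rationals in \eqref{eq:M}. Then $|\M|\leq T^{1/4}$ as before, and $\LL=\prod_p(1+2f(p)^2)$ still satisfies $\log\LL=o(\log T)$.

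Repeat the proof of Lemma~\ref{lem:markov}, with $m$ rational and $k$ a square-free integer. The possible exponents of $p$ in $(m,km)$ are now $(0,0)$, $(1,1)$, $(-1,-1)$, $(0,1)$ and $(-1,0)$. Hence
\[W=\prod_p\left(1+2f(p)^2+\frac{2f(p)}{\sqrt p}\right)=\LL\,e^{(2c+o(1))V}.\]
Reading $p\mid m$ as ``$p$ has non-zero exponent in $m$'', we have
\[\mathbb P(p\mid m)\leq2f(p)^2+\frac{f(p)}{\sqrt p},\qquad\mathbb P(p\mid k)\leq\frac{2f(p)}{\sqrt p}.\]
By Lemma~\ref{lem:primes}, the mean of $X$ is at most $(2c^2+o(1))\log T$. So $X\leq\frac14\log T$ with probability at least $1-8c^2-o(1)\gg1$. Both $f(m)$ and $f(km)$ are still at least $f(k)f(m)$, so this event again implies $k\leq T$ and $m,km\in\M$. Thus Lemma~\ref{lem:markov} and \eqref{eq:lambda} hold with $2c$ in place of $c$.

The proof of \eqref{eq:final} never used that the elements of $\M$ are integers. Taking $c$ close enough to $1/\sqrt8$ that $2c>1/\sqrt2-\epsilon$ completes the proof.\qed

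\end{document}
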